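\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\Z}{\mathbb{Z}}

\title[Torus knots of nearby braid index]{The cobordism distance between torus knots of nearby braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the smooth cobordism distance between any torus knot of braid index $3$ and any torus knot of braid index $4$. For every $k\geq 2$, we also determine the distance between torus knots of braid indices $k$ and $p$, where $k<p\leq k+2$, up to an additive error of at most $9k+3$. In both cases the answer is expressed by the invariants $\tau$ and $\Upsilon(2/k)$. The cobordisms are obtained by rewriting full twists on $p$ strands as twists on $k$ strands and few saddle moves. As applications, we classify the pairs of torus knots of braid indices $3$ and $4$ that admit an algebraic cobordism, and we compute the $4$-genus in certain two-parameter twist families up to a bounded error.
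\end{abstract}

\maketitle

\section{Introduction}

All knots and links in this article are smooth and oriented and lie in $S^3$. A \emph{cobordism} between knots $K$ and $L$ is a compact, connected, oriented smooth surface in $S^3\times[0,1]$ that joins $K\times\{0\}$ to $L\times\{1\}$, compatibly with their orientations. The least genus of such a surface is the \emph{cobordism distance} $d(K,L)$. It equals the $4$-genus $g_4(K\#-L)$, where $-L$ is the reversed mirror image of $L$.

For coprime positive integers $p$ and $q$, the torus knot $T_{p,q}$ has braid index $\min\{p,q\}$. Its $4$-genus equals its genus $g(T_{p,q})=(p-1)(q-1)/2$ by work of Kronheimer and Mrowka \cite{KM}. The relative problem, to compute the cobordism distance between two torus knots, is open in general. It is the smooth counterpart of the adjacency problem for plane curve singularities; see \cite[Section 2]{Feller}.

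Baader estimated this distance up to a constant factor \cite{Baader}. Feller computed it for braid indices $(2,3)$ and $(2,4)$ \cite{Feller}, and Baader, Feller, Lewark and Zentner did so for $(2,6)$ \cite{BFLZ}. Feller and Park decided, with one exception, which pairs are at distance one \cite{FP}. For the locally flat distance, see \cite{BLMT}. To our knowledge, the smooth distance was not known for any pair of distinct braid indices that are both at least $3$, even up to a bounded additive error.

The lower bounds we use come from the concordance invariants $\tau$ and $\Upsilon$ of \cite{OS,OSS}. For $k\geq2$, let
\[
\varphi_k(K)=-\tfrac{k}{2}\,\Upsilon_K\!\left(\tfrac2k\right),\qquad
b_k(K,L)=\max\big\{|\tau(K)-\tau(L)|,\ |\varphi_k(K)-\varphi_k(L)|\big\}.
\]
Then $b_k(K,L)\leq d(K,L)$ for all knots. Feller and Krcatovich used this bound to obstruct cobordisms between knots of different braid index \cite{FK}. Our first result says that it is an equality for braid indices $3$ and $4$.

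\begin{theorem}\label{thm:34}
Let $K$ and $L$ be torus knots of braid index $3$ and $4$, respectively. Then $d(K,L)=b_3(K,L)$. Explicitly, for positive torus knots,
\[
d(T_{3,n},T_{4,q})=\frac{N+|3q-2n-1-N|}{2},\qquad\text{where } N=\left\lfloor \frac q4\right\rfloor .
\]
\end{theorem}

For larger braid indices, the analogous equality can fail; see Section~\ref{sec:discussion}. However, if the braid indices differ by at most two, it holds up to an error that does not depend on the length of either knot.

\begin{theorem}\label{thm:general}
Let $k\geq2$ and $p\in\{k+1,k+2\}$. For all torus knots $K$ and $L$ of braid index $k$ and $p$, respectively,
\[
b_k(K,L)\leq d(K,L)\leq b_k(K,L)+9k+3 .
\]
\end{theorem}

Moreover, for every $k$ there are infinitely many $L$ for which no error occurs.

\begin{theorem}\label{thm:families}
Let $k\geq2$ and $q=(k+1)N+r$, where $r\in\{1,k\}$ and $N\geq0$ is a multiple of $k-1$. Then $d(T_{k,n},T_{k+1,q})=b_k(T_{k,n},T_{k+1,q})$ for every positive integer $n$ coprime to $k$.
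\end{theorem}

Following \cite{Feller}, we call a cobordism between $K$ and $L$ \emph{optimal} if its genus is $|g_4(K)-g_4(L)|$. We call it \emph{algebraic} if it is the part of a smooth algebraic curve in $\mathbb{C}^2$ between two concentric spheres. The next corollary is the analogue of \cite[Theorems 1 and 2]{Feller} for braid indices $3$ and $4$.

\begin{cor}\label{cor:optimal}
For positive torus knots $T_{3,n}$ and $T_{4,q}$ with $n\geq4$ and $q\geq5$, the following are equivalent.
\begin{enumerate}
\item There is an optimal cobordism between them.
\item $2n\leq 3q-1-\lfloor q/4\rfloor$.
\item There is an algebraic cobordism between them.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:limit}
Fix $k\geq2$. For $q>k+1$ coprime to $k+1$, let $n_k(q)$ be the largest $n$ for which there is an optimal cobordism between $T_{k,n}$ and $T_{k+1,q}$. Then
\[
\lim_{q\to\infty}\frac{n_k(q)}{q}=\frac{k^2+k-1}{k^2-1}.
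\]
\end{cor}

For $k=2$ this is Feller's constant $5/3$. For every $k$, the limit is strictly larger than the ratio $(k+1)/k$ given by Baader's cobordisms between $T_{k,(k+1)c}$ and $T_{k+1,kc}$ \cite{Baader}. In Section~\ref{sec:twist}, we apply Theorem~\ref{thm:general} to the $4$-genus in twist families; see Corollary~\ref{cor:twist}.

\medskip
\textbf{Proof strategy.}
We adapt the method by which Tru\"ol computed $\Upsilon(1)$ for $3$-braid knots \cite{Truoel}. It uses only the formal properties of $\Upsilon$ and its values on torus knots. One rewrites a braid until most of its crossings lie in long twist regions, and then passes to torus knots by saddle moves. A twist region can be split off at a cost that does not depend on its length \cite[Section 4.1]{Truoel}, a trick that goes back to \cite[Example 4.5]{FK}.

We use twist regions on $k$ strands instead of two. The new ingredients are two braid identities. They convert $N$ full twists on $p$ strands into such regions with about $(p-k)N$ saddle moves. Each of these moves is one that $\tau$ and $\varphi_k$ together force. The resulting torus link on $k$ strands lies where the two lower bounds meet, and from there one reaches every $T_{k,n}$ by adding or deleting generators.

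\begin{rem}
Theorem~\ref{thm:34} characterizes $\varphi_3$ on torus knots of braid index $4$. Let $\psi$ be a real-valued concordance homomorphism with $|\psi|\leq g_4$ that agrees with $\tau$ on torus knots of braid index $3$. For $L=T_{4,q}$ and large $n$, we get $\psi(L)\geq\tau(T_{3,n})-d(T_{3,n},L)=\varphi_3(L)$. So $\varphi_3$ is the smallest such homomorphism on these knots.
\end{rem}

\textbf{Organization.}
Section~\ref{sec:prelim} recalls what we need about braids and about $\tau$ and $\Upsilon$. The two braid identities are the subject of Section~\ref{sec:braids}. In Section~\ref{sec:distance}, we prove the exact results (Section~\ref{sec:exact}) and then Theorem~\ref{thm:general} (Section~\ref{sec:general}). We discuss the limits of these results in Section~\ref{sec:discussion}. Section~\ref{sec:twist} treats twist families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Knots and braids}

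Let $B_p$ be the braid group with generators $\sigma_1,\dots,\sigma_{p-1}$. For $j\leq p$, we regard $B_j$ as the subgroup generated by $\sigma_1,\dots,\sigma_{j-1}$. We write $\widehat\beta$ for the closure of $\beta$, $\wri(\beta)$ for its exponent sum, and $\sim$ for conjugacy. Put
\[
\delta_j=\sigma_1\sigma_2\cdots\sigma_{j-1},\qquad \bar\delta_j=\sigma_{j-1}\cdots\sigma_2\sigma_1 .
\]
The closure of $\delta_p^q\in B_p$ is $T_{p,q}$. The following facts are standard; see \cite{BB} for background. Conjugation by the half twist $\Delta_j$ acts on $B_j$ by $\sigma_i\mapsto\sigma_{j-i}$, so $\bar\delta_j\sim\delta_j$. The full twist $\Delta_j^2$ is central in $B_j$, and
\begin{equation}\label{eq:standard}
\Delta_j^2=\delta_j^{\,j}=(\bar\delta_j\sigma_1)^{j-1},\qquad
\delta_j\sigma_i=\sigma_{i+1}\delta_j\quad(1\leq i\leq j-2).
\end{equation}

In $B_p$, let $A_1=C_p=1$ and
\[
A_j=\sigma_{j-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{j-1},\qquad
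C_j=\sigma_j\cdots\sigma_{p-1}\,\sigma_{p-1}\cdots\sigma_j .
\]
In $A_j$, the $j$-th strand encircles all strands on its left. In $C_j$, it encircles all strands on its right. The braid $A_j$ commutes with $B_{j-1}$, and $\Delta_j^2=A_2A_3\cdots A_j$. Since $C_j=\Delta_pA_{p+1-j}\Delta_p^{-1}$, the braid $C_j$ commutes with $\sigma_{j+1},\dots,\sigma_{p-1}$, and $C_jC_{j+1}\cdots C_{p-1}$ is the full twist on the strands $j,\dots,p$.

A \emph{band} is a conjugate of a generator $\sigma_i$. We write $\alpha\preceq\beta$ if $\alpha^{-1}\beta$ is a product of bands. The number of bands is then $\wri(\beta)-\wri(\alpha)$. The set of products of bands is closed under multiplication and conjugation. Hence $\preceq$ is transitive and invariant under conjugation, and
\begin{equation}\label{eq:mult}
\alpha\preceq\beta\ \text{ and }\ \alpha'\preceq\beta'\qquad\Longrightarrow\qquad\alpha\alpha'\preceq\beta\beta' .
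\end{equation}
In particular, deleting a positive letter from a braid word gives a smaller braid. We say that $\alpha$ lies \emph{below} $\beta$ if $\alpha'\preceq\beta$ for some $\alpha'\sim\alpha$. This relation is also transitive, and it is preserved when both braids are multiplied by the same central element.

By a \emph{saddle move} on a link we mean an oriented band surgery. Inserting or deleting a letter $\sigma_i^{\pm1}$ in a braid word changes the closure by one saddle move. So if $\alpha$ lies below $\beta$, then $\widehat\alpha$ and $\widehat\beta$ are related by $\wri(\beta)-\wri(\alpha)$ saddle moves.

\subsection{The concordance invariants $\tau$ and $\Upsilon$}

The invariants $\tau$ and $\Upsilon(t)$ are additive under connected sum and change sign under $K\mapsto-K$. They satisfy $|\tau(K)|\leq g_4(K)$ and $|\Upsilon_K(t)|\leq t\,g_4(K)$ for $0\leq t\leq1$ \cite{OS,OSS}. This gives
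\begin{equation}\label{eq:lower}
b_k(K,L)\leq d(K,L)
\end{equation}
for all $k\geq2$ and all knots $K$ and $L$. On positive torus knots, $\tau$ equals the genus \cite{OS}. By \cite[Proposition 6.3]{OSS} and \cite[Propositions 2.1 and 2.2]{FK},
\begin{align}
\Upsilon_{T_{m,m+1}}(t)&=-i(i+1)-\tfrac12m(m-1-2i)\,t &&\text{for } t\in\left[\tfrac{2i}{m},\tfrac{2i+2}{m}\right],\label{eq:upsm}\\
\Upsilon_{T_{a,b}}(t)&=\Upsilon_{T_{a,b-a}}(t)+\Upsilon_{T_{a,a+1}}(t) &&\text{for coprime } a<b.\label{eq:euclid}
\end{align}

\begin{lem}\label{lem:bk}
Let $k\geq2$ and $p\in\{k+1,k+2\}$, and let $K=T_{k,n}$ and $L=T_{p,q}$ be positive torus knots. Put $x=\tau(L)-\tau(K)$ and $N=\lfloor q/p\rfloor$. Then
\[
b_k(K,L)=\max\{|x|,|x-D|\}=\frac{D+|2x-D|}{2},
\]
where $D=2N+1$ if $p=k+2$ and $q\equiv-1\pmod p$, and $D=(p-k)N$ otherwise.
\end{lem}

\begin{proof}
Let $D(J)=\tau(J)-\varphi_k(J)$. Apply \eqref{eq:upsm} at $t=2/k$, with $i=0$ if $m\leq k$ and with $i=1$ if $k<m\leq2k$. This gives
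\[
D(T_{m,m+1})=\max\{m-k,0\}\qquad\text{for } m\leq2k .
\]
The invariant $\tau$ also satisfies the recursion \eqref{eq:euclid}, and hence so does $D$. It follows that $D$ vanishes on positive torus knots of braid index at most $k$. In particular, $D(K)=0$.

Write $q=pN+r$ with $0<r<p$. Since $p\leq 2k$, we have $D(L)=(p-k)N+D(T_{p,r})$. The last term vanishes unless $r=k+1$ and $p=k+2$, in which case it is $1$. So $D(L)=D$ and $\varphi_k(L)-\varphi_k(K)=x-D$.
\end{proof}

\section{Rewriting full twists}\label{sec:braids}

Fix $k\geq2$. In this section, we rewrite powers of the full twist on $k+1$ and on $k+2$ strands in terms of twists on $k$ strands. Moving commuting letters out of a periodic braid word was used for a related purpose in \cite[Section 3]{BFLZ}.

\subsection{One additional strand}

In $B_{k+1}$, put
\[
\varepsilon=\bar\delta_k\sigma_1\in B_k\qquad\text{and}\qquad \eta=\sigma_2\sigma_3\cdots\sigma_k .
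\]
By \eqref{eq:standard},
\begin{equation}\label{eq:epseta}
\varepsilon^{k-1}=\Delta_k^2\qquad\text{and}\qquad\eta\,\delta_{k+1}=\delta_{k+1}\delta_k .
\end{equation}
Thus $\varepsilon$ is a root of the full twist on the first $k$ strands, and $\eta$ is a root of the full twist on the last $k$ strands.

\begin{prop}\label{prop:one}
For all $N\geq0$, we have $\varepsilon^N\eta^N\preceq A_{k+1}^N$. The exponent sums of these braids differ by $N$.
\end{prop}

\begin{proof}
The word defining $A_{k+1}$ is $\sigma_k\,\varepsilon\,\eta$. Hence
\[
\varepsilon^{-1}A_{k+1}=(\varepsilon^{-1}\sigma_k\varepsilon)\,\eta\succeq\eta .
\]
Since $\varepsilon\in B_k$ commutes with $A_{k+1}$, it follows from \eqref{eq:mult} that
\[
A_{k+1}^N=\varepsilon^N(\varepsilon^{-1}A_{k+1})^N\succeq\varepsilon^N\eta^N .
\]
The exponent sums of $A_{k+1}$, $\varepsilon$ and $\eta$ are $2k$, $k$ and $k-1$.
\end{proof}

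\subsection{Two additional strands}

Now let $p=k+2$. In $B_p$, let $\Theta=C_3C_4\cdots C_{k+1}$ be the full twist on the last $k$ strands. It is conjugate to $\Delta_k^2$. Define
\[
\rho_j=A_j\,\sigma_j\,C_{j+1}\quad(1\leq j\leq p-1),\qquad g_j=\sigma_j\sigma_{j+1}\quad(1\leq j\leq p-2).
\]

\begin{lem}\label{lem:rho}
The braid $\rho_1$ commutes with $\Theta$, and $\Delta_p^2=\rho_1^2\,\Theta$. Moreover, $\rho_{j+1}=g_j\rho_jg_j^{-1}$ for $1\leq j\leq p-2$.
\end{lem}

\begin{proof}
Both factors of $\rho_1=\sigma_1C_2$ commute with $\Theta$. We have $\rho_1^2=(\sigma_1C_2\sigma_1)C_2=C_1C_2$, and therefore $\rho_1^2\,\Theta=\Delta_p^2$.

Let $w=A_j\sigma_j\sigma_{j+1}C_{j+2}$. The relations $C_{j+1}=\sigma_{j+1}C_{j+2}\sigma_{j+1}$ and $A_{j+1}=\sigma_jA_j\sigma_j$ give
\[
\rho_j=w\,\sigma_{j+1}\qquad\text{and}\qquad\rho_{j+1}=\sigma_j\,w .
\]
The generator $\sigma_{j+1}$ commutes with $A_j$, and $\sigma_j$ commutes with $C_{j+2}$. The braid relation therefore gives $\sigma_{j+1}w=w\sigma_j$. Hence
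\[
g_j\rho_j=\sigma_j\sigma_{j+1}w\,\sigma_{j+1}=\sigma_jw\,\sigma_j\sigma_{j+1}=\rho_{j+1}g_j.\qedhere
\]
\end{proof}

Deleting the middle letter of $\rho_j$ leaves the two commuting braids $A_j$ and $C_{j+1}$. Neither of them is a twist on $k$ strands in general. But if each of $j=k,k-1,\dots,2$ is used equally often, they assemble into two such twists.

\begin{prop}\label{prop:two}
For all $M\geq0$, there is a word for $\rho_1^{(k-1)M}$ that turns into a word for $\Delta_k^{2M}\Theta^M$ after deleting $(k-1)M+2(k-1)$ positive letters and $2(k-1)$ negative letters.
\end{prop}

\begin{proof}
Let $G_j=g_{j-1}\cdots g_2g_1$. By Lemma~\ref{lem:rho}, $\rho_1^M=G_j^{-1}\rho_j^MG_j$. Multiplying these expressions for $j=k,k-1,\dots,2$, in this order, gives
\[
\rho_1^{(k-1)M}=G_k^{-1}\,\rho_k^M\,g_{k-1}\,\rho_{k-1}^M\,g_{k-2}\cdots\rho_2^M\,g_1 .
\]
Delete the $2(k-1)$ negative letters of $G_k^{-1}$ and the $2(k-1)$ positive letters of $g_{k-1},\dots,g_1$. Then delete the middle letter $\sigma_j$ from each of the $(k-1)M$ factors $\rho_j$. What remains is
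\[
(A_kC_{k+1})^M\,(A_{k-1}C_k)^M\cdots(A_2C_3)^M .
\]
For $i\leq j$, the word $A_i$ involves only generators of index at most $j-1$, and $C_{j+1}$ only generators of index at least $j+1$. So each factor $C_{j+1}$ commutes with all factors $A_i$ on its right. The $A_i$ commute with each other, and so do the $C_j$. The product is therefore
\[
(A_2\cdots A_k)^M\,(C_3\cdots C_{k+1})^M=\Delta_k^{2M}\,\Theta^M.\qedhere
\]
\end{proof}

\section{The cobordism distance}\label{sec:distance}

\subsection{Methodology}\label{sec:method}

Suppose that two knots $K$ and $L$ are related by $s$ saddle moves, possibly passing through links. The trace of these moves is a connected surface of Euler characteristic $-s$, so
\begin{equation}\label{eq:saddles}
d(K,L)\leq s/2 .
\end{equation}
All our upper bounds arise in this way, and all our lower bounds come from \eqref{eq:lower}.

If one of two torus knots $K$ and $L$ is positive and the other is negative, then
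\[
d(K,L)\leq g(K)+g(L)=|\tau(K)-\tau(L)|\leq b_k(K,L),
\]
so $d(K,L)=b_k(K,L)$. Mirroring both knots changes neither $d$ nor $b_k$. From now on, we may therefore assume that all torus knots are positive.

The next lemma is the version of the splitting trick for twist regions on several strands. The construction is well known; compare \cite{Baader,Brandenbursky}.

\begin{lem}\label{lem:reglue}
Let $\beta\in B_p$ be written as a product of braids, and let $\beta'$ be obtained by replacing one of the factors by a conjugate. Then $\widehat\beta$ and $\widehat{\beta'}$ are related by $2p$ saddle moves.
\end{lem}

\begin{proof}
After a cyclic permutation of the factors, we have $\beta=\alpha\gamma$ and $\beta'=\alpha'\gamma$ with $\alpha'\sim\alpha$. Draw $\widehat\beta$ in an annulus, with $\alpha$ on the left and $\gamma$ on the right. The $p$ strands at the top of the annulus run opposite to the $p$ strands at the bottom. Join them across the hole of the annulus by $p$ successive saddle moves, starting with the innermost pair. The result is the split union of $\widehat\alpha$ and $\widehat\gamma$. The same link is obtained from $\widehat{\beta'}$ by $p$ saddle moves.
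\end{proof}

\subsection{The exact results}\label{sec:exact}

In this section, $q=(k+1)N+r$ with $N\geq0$ and $r\in\{1,k\}$. Put $e=0$ if $r=1$ and $e=1$ if $r=k$. Consider the $k$-braid
\[
\beta_q=\delta_k^N\,\Delta_k^{2(N+e)}\,\varepsilon^N\,\delta_k\in B_k .
\]
For these $q$, the two twist regions of Proposition~\ref{prop:one} can be merged without using Lemma~\ref{lem:reglue}.

\begin{prop}\label{prop:vertex}
In $B_{k+1}$, the braid $\beta_q\sigma_k$ lies below $\delta_{k+1}^q$, and their exponent sums differ by $N$. In particular, $T_{k+1,q}$ and the closure of the $k$-braid $\beta_q$ are related by $N$ saddle moves.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:form}
\delta_{k+1}^q\sim\Delta_k^{2(N+e)}A_{k+1}^N\,\delta_{k+1}.
\end{equation}
If $r=1$, this is an equality, since $\Delta_{k+1}^2=\Delta_k^2A_{k+1}$ and the two factors commute. If $r=k$, we use $\bar\delta_{k+1}\sim\delta_{k+1}$ and $A_{k+1}=\bar\delta_{k+1}\delta_{k+1}$ to get
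\[
\delta_{k+1}^q=\delta_{k+1}^{-1}\Delta_{k+1}^{2(N+1)}\sim\bar\delta_{k+1}^{-1}A_{k+1}^{N+1}\Delta_k^{2(N+1)}=\delta_{k+1}A_{k+1}^N\Delta_k^{2(N+1)} .
\]
A cyclic permutation gives \eqref{eq:form}.

By Proposition~\ref{prop:one}, \eqref{eq:epseta} and $\delta_{k+1}=\delta_k\sigma_k$,
\[
\Delta_k^{2(N+e)}A_{k+1}^N\delta_{k+1}\succeq\Delta_k^{2(N+e)}\varepsilon^N\eta^N\delta_{k+1}
=\Delta_k^{2(N+e)}\varepsilon^N\delta_k\,\sigma_k\,\delta_k^N\sim\beta_q\sigma_k ,
\]
and the exponent sum drops by $N$. Finally, $\beta_q\sigma_k\in B_{k+1}$ and $\beta_q\in B_k$ have the same closure by a Markov move.
\end{proof}

\begin{lem}\label{lem:compare}
Let $n\geq1$ be coprime to $k$. Suppose that in $B_k$ one of the braids $\delta_k^n$ and $\beta_q$ lies below the other. Then $d(T_{k,n},T_{k+1,q})=b_k(T_{k,n},T_{k+1,q})$.
\end{lem}

\begin{proof}
Let $x=\tau(T_{k+1,q})-\tau(T_{k,n})$, so that $2x=k(q-1)-(k-1)(n-1)$. By Proposition~\ref{prop:vertex}, $\wri(\beta_q)=kq-N-1$. Hence
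\begin{equation}\label{eq:writhe}
\wri(\beta_q)-\wri(\delta_k^n)=2x-N .
\end{equation}
So $T_{k+1,q}$ and $T_{k,n}$ are related, through $\widehat{\beta_q}$, by $N+|2x-N|$ saddle moves. By Lemma~\ref{lem:bk}, this number equals $2b_k(T_{k,n},T_{k+1,q})$. The claim follows from \eqref{eq:saddles} and \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
If $k-1$ divides $N$, then $\varepsilon^N$ is a power of $\Delta_k^2=\delta_k^k$ by \eqref{eq:epseta}. So $\beta_q$ is a power of $\delta_k$. Any two powers of $\delta_k$ are comparable under $\preceq$, and Lemma~\ref{lem:compare} applies.
\end{proof}

For $k=3$, the remaining values of $N$ are handled by a computation with $3$-braids.

\begin{lem}\label{lem:three}
Let $k=3$, and let $n$ be an integer that is not divisible by $3$. Then one of the $3$-braids $\delta_3^n$ and $\beta_q$ lies below the other.
\end{lem}

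\begin{proof}
If $N$ is even, then $\beta_q$ is a power of $\delta_3$, as above. Suppose that $N$ is odd. Write $a=\sigma_1$, $b=\sigma_2$ and $\delta=ab$. Then $\varepsilon=ba^2$, and $\varepsilon^2=\delta^3$ is central. Hence $\beta_q\sim\delta^{3m}\varepsilon\delta^j$ for some $m\geq0$ and $j\in\{0,1,2\}$. Multiplying by the central element $\delta^{-3m}$ reduces the claim to the corresponding one for $\varepsilon\delta^j$.

Using $aba=bab$, we find
\begin{gather*}
\delta^2=a^2ba\sim a^3b,\qquad \delta^4=a^2ba^3ba\sim a^3ba^3b,\\
\varepsilon\sim a^2b,\qquad \varepsilon\delta=ba^3b\sim a^3b^2,\qquad
\varepsilon\delta^2=ba^4ba\sim a^4bab=a^5ba\sim a^6b .
\end{gather*}
Deleting letters shows that
\[
ab\preceq a^2b\preceq a^3b,\qquad a^3b\preceq a^3b^2\preceq a^3ba^3b,\qquad a^3b\preceq a^6b\preceq a^3ba^3b .
\]
So $\varepsilon$ lies between $\delta$ and $\delta^2$, while $\varepsilon\delta$ and $\varepsilon\delta^2$ lie between $\delta^2$ and $\delta^4$. In neither case is there an exponent strictly between the two given ones that is not divisible by $3$. The lemma follows by transitivity.
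\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:34}]
If $T_{4,q}$ is a knot, then $q=4N+r$ with $r\in\{1,3\}$. Lemmas~\ref{lem:compare} and~\ref{lem:three} give $d(T_{3,n},T_{4,q})=b_3(T_{3,n},T_{4,q})$. The explicit formula is Lemma~\ref{lem:bk} with $D=N$ and $2x=3q-2n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Let $x$ and $N$ be as in the previous proof; here $N\geq1$. An optimal cobordism exists if and only if $N+|2x-N|=2|x|$. This happens exactly when $2x\geq N$, which is condition (2). Condition (3) implies (1) by \cite{KM}.

Suppose that (2) holds. By \eqref{eq:writhe} and Lemma~\ref{lem:three}, there is $h\in B_3$ with $h\delta_3^nh^{-1}\preceq\beta_q$. By Proposition~\ref{prop:vertex}, the $4$-braid $h\delta_3^nh^{-1}\sigma_3$ lies below $\delta_4^q$. It is a product of bands, and its closure is $T_{3,n}$. Feller showed the following \cite[Section 4]{Feller}: if one quasipositive braid word is obtained from another by braid relations, conjugations and insertions of bands, then there is an algebraic cobordism between their closures. This gives (3).
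\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $N=\lfloor q/(k+1)\rfloor\geq1$. If there is an optimal cobordism between $T_{k,n}$ and $T_{k+1,q}$, then \eqref{eq:lower} and Lemma~\ref{lem:bk} force
\[
(k-1)(n-1)\leq k(q-1)-N .
\]
So the upper limit of $n_k(q)/q$ is at most $\big(k-\frac1{k+1}\big)/(k-1)=\frac{k^2+k-1}{k^2-1}$.

Conversely, let $N'$ be the largest multiple of $k-1$ with $N'\leq N$, and let $q'=(k+1)N'+1$. Then $0\leq q-q'<k^2$. Let $n$ be the largest integer with $n\equiv1\pmod k$ and $(k-1)(n-1)\leq k(q'-1)-N'$. By Theorem~\ref{thm:families} and Lemma~\ref{lem:bk}, there is a cobordism of genus $g(T_{k+1,q'})-g(T_{k,n})$ between $T_{k,n}$ and $T_{k+1,q'}$. Inserting letters gives a cobordism of genus $g(T_{k+1,q})-g(T_{k+1,q'})$ between $T_{k+1,q'}$ and $T_{k+1,q}$. Their composition is optimal, so $n_k(q)\geq n$. As $q\to\infty$, the ratio $n/q$ tends to the claimed limit.
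\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We first construct a cobordism to one particular torus link on $k$ strands.

\begin{lem}\label{lem:main}
Let $u=p-k\in\{1,2\}$, $q\geq1$ and $N=\lfloor q/p\rfloor$. There are integers $n_0\geq0$ and $0\leq E\leq4k-2$ with
\[
(k-1)n_0=(p-1)q-uN-E
\]
such that the closures of the $p$-braids $\delta_p^q$ and $\delta_k^{n_0}$ are related by at most $uN+E+10k+8$ saddle moves.
\end{lem}

\begin{proof}
Write $q=pN+r$ with $0\leq r<p$. Deleting $ur$ letters turns $\delta_p^r$ into $\delta_k^r$. In both cases below, we reduce $\delta_p^q$ to a product of conjugates of powers of $\delta_k$, lowering the exponent sum by $uN+E$. We then merge the factors using Lemma~\ref{lem:reglue}, which preserves the exponent sum. The formula for $n_0$ follows from this.

\smallskip
\emph{Case $u=1$.} Write $N=(k-1)m+c$ with $0\leq c\leq k-2$. By \eqref{eq:epseta}, we have $\varepsilon^N=\delta_k^{km}\varepsilon^c$, and deleting $c$ letters turns $\varepsilon^c$ into $\bar\delta_k^{\,c}$. By Proposition~\ref{prop:one},
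\[
\delta_p^q=\delta_p^r\,\Delta_k^{2N}A_{k+1}^N\succeq\delta_k^{\,r+kN+km}\cdot\bar\delta_k^{\,c}\cdot\eta^N .
\]
The exponent sum drops by $N+E$, where $E=r+c\leq2k-2$. Both $\bar\delta_k$ and $\eta$ are conjugate to $\delta_k$. Two applications of Lemma~\ref{lem:reglue} lead to the closure of a power of $\delta_k$, at a further cost of $4k+4$ saddle moves.

\smallskip
\emph{Case $u=2$.} Write $2N=(k-1)M+c$ with $0\leq c\leq k-2$. By Lemma~\ref{lem:rho},
\[
\delta_p^q=\delta_p^r\cdot\rho_1^{(k-1)M}\cdot\Theta^N\cdot\rho_1^c .
\]
We replace the first factor by $\delta_k^r$. We replace the second by $\Delta_k^{2M}\Theta^M$, using Proposition~\ref{prop:two}. For the last factor, $\rho_1=\sigma_1C_2$ and Proposition~\ref{prop:one} give
\[
\rho_1^c\succeq C_2^c=\Delta_pA_{k+1}^c\Delta_p^{-1}\succeq\Delta_p\,\varepsilon^c\eta^c\,\Delta_p^{-1}\succeq XY,
\]
where $X=\Delta_p\bar\delta_k^{\,c}\Delta_p^{-1}$ and $Y=\Delta_p\eta^c\Delta_p^{-1}$. Each of the three inequalities lowers the exponent sum by $c$. We arrive at the braid
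\[
\delta_k^{\,r+kM}\cdot\Theta^{M+N}\cdot X\cdot Y .
\]
The exponent sum has dropped by $2r+(k-1)M+3c=2N+E$, where $E=2r+2c\leq4k-2$. The number of saddle moves used so far is $2N+E+4(k-1)$. Each of the last three factors is conjugate to a power of $\delta_k$. Three applications of Lemma~\ref{lem:reglue} cost $6(k+2)$ further saddle moves, and $4(k-1)+6(k+2)=10k+8$.
\end{proof}

The following statement implies Theorem~\ref{thm:general}, by \eqref{eq:lower} and the reduction to positive knots in Section~\ref{sec:method}.

\begin{prop}\label{prop:upper}
Let $k\geq2$ and $p\in\{k+1,k+2\}$. For all $n\geq1$ coprime to $k$ and all $q\geq1$ coprime to $p$,
\[
d(T_{k,n},T_{p,q})\leq b_k(T_{k,n},T_{p,q})+9k+3 .
\]
\end{prop}

\begin{proof}
Let $u$, $N$, $n_0$ and $E$ be as in Lemma~\ref{lem:main}, and let $x=\tau(T_{p,q})-\tau(T_{k,n})$. The knot $T_{k,n}$ is the closure of the $p$-braid $\delta_k^n\sigma_k\cdots\sigma_{p-1}$. This braid is obtained from $\delta_k^{n_0}$ by inserting or deleting $(k-1)|n_0-n|+u$ letters. Since $2x=(p-1)q-(k-1)n-u$, we have
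\[
(k-1)|n_0-n|=|2x-uN+u-E|\leq|2x-uN|+4k-2 .
\]
So the number of saddle moves from $T_{p,q}$ to $T_{k,n}$ is at most
\[
(uN+E+10k+8)+(|2x-uN|+4k-2)+u\leq uN+|2x-uN|+18k+6 .
\]
The function $D\mapsto D+|2x-D|$ is non-decreasing, and $D\geq uN$ in Lemma~\ref{lem:bk}. Hence $uN+|2x-uN|\leq2b_k(T_{k,n},T_{p,q})$. Now apply \eqref{eq:saddles}.
\end{proof}

\subsection{Further discussion}\label{sec:discussion}

\subsubsection{On the error term}
We have not optimized the constant $9k+3$, but it cannot be replaced by $0$. By Lemma~\ref{lem:bk}, $b_4(T_{4,7},T_{5,6})=1$. On the other hand, Bodn\'ar, Celoria and Golla \cite{BCG} showed that
\[
d(K,L)\geq g(L)-g(K)+\Gamma_K(i)-\Gamma_L(i)\qquad\text{for all } i\geq0
\]
for algebraic knots $K$ and $L$. Here $\Gamma(0)<\Gamma(1)<\cdots$ enumerates the semigroup of the knot. The semigroups of $T_{4,7}$ and $T_{5,6}$ begin with $0,4,7$ and $0,5,6$, and the genera are $9$ and $10$. So $d(T_{4,7},T_{5,6})\geq2$.

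Theorem~\ref{thm:general} shows that, for fixed braid indices differing by at most two, no lower bound can improve on $b_k$ by more than a constant. It does not decide the exceptional pair $T_{3,14}$, $T_{5,8}$ of \cite{FP}.

\subsubsection{On the proof technique}
The case $p=k+2$ does not follow by applying Proposition~\ref{prop:one} twice. The first application spends one saddle move per full twist, but it yields $1+\frac1k+\frac1{k+1}$ full twists on $k+1$ strands. Each of these costs another move. The total exceeds the two moves per full twist that Lemma~\ref{lem:bk} allows, which is why Proposition~\ref{prop:two} is needed. Our identities do not give the corresponding statement for $p\geq k+3$, and we make no claim about that range.

\section{The $4$-genus in two-parameter twist families}\label{sec:twist}

Let $J$ be a knot, and let $c_1\cup c_2$ be a two-component unlink disjoint from $J$. For $a,b\geq0$, let $J_{a,b}$ be obtained from $J$ by $a$ positive full twists along $c_1$ and $b$ negative full twists along $c_2$. For a single twisting circle, the growth of the $4$-genus was studied by Baker and Motegi \cite{BM}. With two circles of opposite sign, the twists partly cancel, and Proposition~\ref{prop:upper} measures by how much.

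\begin{cor}\label{cor:twist}
Suppose that $|\operatorname{lk}(J,c_1)|=p$ and $|\operatorname{lk}(J,c_2)|=k$, where $k\geq2$ and $p\in\{k+1,k+2\}$. Put $x=a\binom p2-b\binom k2$. There is a constant $C$, independent of $a$ and $b$, such that
\[
\Big|\,g_4(J_{a,b})-\max\big\{|x|,\ |x-(p-k)a|\big\}\Big|\leq C\qquad\text{for all } a,b\geq0 .
\]
\end{cor}

\begin{proof}
Let $W$ be the exterior of $c_1\cup c_2$, and choose disjoint balls containing $c_1$ and $c_2$. In the first ball, take the closure of $\delta_p$ with axis $c_1$. In the second, take the closure of $\delta_k^{-1}$ with axis $c_2$. Let $J'$ be the connected sum of these two knots, formed by a band that joins the balls in the standard way. Then
\[
J'_{a,b}=T_{p,pa+1}\#-T_{k,kb+1}.
\]
With suitable orientations of the two summands, $J$ and $J'$ have the same linking numbers with $c_1$ and $c_2$, so they are homologous in $W$. Hence there is a cobordism between them in $W\times[0,1]$, say of genus $g_0$.

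Twisting along $c_1$ and $c_2$ amounts to embedding $W$ differently into $S^3$. So the same surface shows that $d(J_{a,b},J'_{a,b})\leq g_0$ for all $a$ and $b$. Finally, $g_4(J'_{a,b})=d(T_{k,kb+1},T_{p,pa+1})$. By \eqref{eq:lower}, Proposition~\ref{prop:upper} and Lemma~\ref{lem:bk}, the claim holds with $C=g_0+9k+3$.
\end{proof}

For example, Corollary~\ref{cor:twist} determines, up to a constant depending only on $p$, the $4$-genus of every twisted torus knot that is the closure of a $p$-braid $\delta_p^q\Delta_k^{-2b}$ with $q\geq1$, $b\geq0$, $k\geq2$ and $k\in\{p-1,p-2\}$.

\end{document}
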